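\documentclass[a4paper,12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ran}{Ran}
\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}
\newcommand{\WW}{\mathsf W}

\title{Berry Curvature and the Adiabatic Theorem for Cyclically Driven
Domains of Definition: Exact Quantization at Any Speed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the exact evolution generated by a Hamiltonian that depends on time
only through its domain, for arbitrary self-adjoint boundary conditions
$U(t)\in U(N)$ on finitely many intervals. The boundary correction of
Konstantinou and Moulopoulos is shown to produce two integers that do not
depend on the driving speed. First, every evolution operator is unitary up to a
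compact operator, and for a cycle its Fredholm index is the winding number $w$
of $\det U$. No unitary evolution exists when $w\neq0$, and a monotone cycle
absorbs exactly $w$ states. Second, for a two-parameter family of monotone
cycles with a common starting point, the absorbed states carry a Chern number
equal to the three-dimensional winding number of $U$. This Berry flux appears
although neither the initial Hamiltonian nor its domain depends on the
parameters. We also give an adiabatic bound valid for every solution, show that
the zero-sum rule for Berry curvatures can fail, and apply the results to a
particle in a box and to Bloch solids.
\end{abstract}

\section{Introduction}

A slowly driven quantum system follows its instantaneous eigenstates
$|n\rangle$, up to transitions governed by the couplings
$\langle m|\dot n\rangle$. The same couplings determine the Berry curvature
\cite{berry}. Konstantinou and Moulopoulos \cite{KM} pointed out that
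$|\dot n\rangle$ need not belong to the domain of the Hamiltonian, in which case
the textbook formula acquires a boundary term:
\begin{equation}\label{KM}
\langle m|\dot n\rangle=\frac{\langle m|\dot H|n\rangle+\Delta_{m,n}}
{\epsilon_n-\epsilon_m},\qquad
\Delta_{m,n}=\langle m|H\dot n\rangle-\langle Hm|\dot n\rangle .
\end{equation}
From this they obtained a revised adiabaticity condition, and a Berry curvature
that can be nonzero when $H$ has no explicit parameter dependence. Both are
formal statements about instantaneous eigenstates. Here we determine what the
boundary term does to the exact evolution, with no assumption of slowness.

We set $\hbar=2m=1$ and consider
\begin{equation}
H=-\frac{d^2}{dx^2}+V(x)\quad\text{on}\quad
\HH=\bigoplus_e L^2(0,\ell_e),
\end{equation}
with finitely many intervals, $N$ end points in total, and $V$ real, bounded and
independent of time. This covers a box, the unit cell of a one-dimensional
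crystal, and any finite network of wires. The expression $H$ acts on the Sobolev
space $\DD$ of functions with two square-integrable derivatives on each
interval. Let $\underline f,\underline f'\in\mathbb C^N$ be the boundary values
and inward derivatives of $f\in\DD$, and put
$af=(\underline f+i\underline f')/\sqrt2$ and
$bf=(\underline f-i\underline f')/\sqrt2$. Integration by parts gives
\begin{equation}\label{green}
\langle f|Hg\rangle-\langle Hf|g\rangle
=-i\big(\langle af,ag\rangle-\langle bf,bg\rangle\big),
\end{equation}
where all inner products are antilinear in the first entry. The self-adjoint
realizations of $H$ are the operators $H_U$ defined by
\begin{equation}\label{bc}
bf=U\,af,\qquad U\in U(N).
\end{equation}
Write $Uv_j=e^{i\theta_j}v_j$ with $v_j$ orthonormal and
$\theta_j\in[-\pi,\pi)$. Then $H_U$ has discrete spectrum, is bounded below, and
has the quadratic form
\begin{equation}\label{form}
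q_U(f)=\|f'\|^2+\langle f|Vf\rangle
-\sum_{\theta_j\neq-\pi}\tan\frac{\theta_j}{2}\,
|\langle v_j,\underline f\rangle|^2 ,
\end{equation}
defined for $f'\in\HH$ and $\underline f\perp\ker(U+1)$ \cite[Sec.~1.4]{BK}.
Thus $\theta_j=0$ is a Neumann condition and $\theta_j=-\pi$ a Dirichlet
condition.

Now let $U=U(t)$, so that $\dot H=0$ and only the domain moves. Differentiating
Eq.~\eqref{bc} and using Eq.~\eqref{green}, we find
\begin{equation}\label{delta}
\Delta_{m,n}=-\langle a_m,A\,a_n\rangle,\qquad
A=-iU^{-1}\dot U,\qquad a_n=a|n\rangle .
\end{equation}
The diagonal case, $\dot\epsilon_n=\Delta_{n,n}$, is a known Hadamard-type
formula \cite{LS}. Since $A$ is Hermitian, so is $\Delta$, and a formal
eigenfunction expansion suggests that probability is conserved. However, when
some $\theta_j$ rises to $\pi$, an eigenvalue of $H_U$ runs to $-\infty$
\cite{AIM}, and a closed cycle can shift the whole spectrum \cite{cheon}. The
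net number of places by which it moves down is \cite{LS,BPS}
\begin{equation}\label{w}
w=\frac1{2\pi}\int_0^T\tr A\,dt ,
\end{equation}
the winding number of $\det U$.

These results concern the instantaneous eigenvalue problem, as do the Berry
phases computed for boundary conditions in \cite{EG,FGMS,KST}. On the dynamical
side, the standard existence theory \cite{kis,BLP} requires a fixed form domain
and a common lower bound, which excludes every cycle with $w\neq0$. The
adiabatic theorems for general time-dependent domains \cite{schmid} take the
propagator as given. A related loss of self-adjointness is known when a Robin
condition passes through the Dirichlet point as a function of position
\cite{BD,MR}. Theorems~\ref{T1} and~\ref{T2} below describe the evolution along
an arbitrary path and along a monotone cycle, and Theorem~\ref{T3} gives the
Berry flux of the states that are lost.

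\section{The Adiabatic Theorem and Its Exact Counterpart}

A \emph{path} is a continuous, piecewise $C^2$ map $U:[0,T]\to U(N)$, and a
\emph{cycle} is a path with $U(T)=U(0)$. A \emph{test function} is a Lipschitz
map $\phi$ from a time interval to $\DD$ with $b\phi(\tau)=U(\tau)a\phi(\tau)$.
A \emph{solution} of $i\dot\psi=H_{U(t)}\psi$ is a bounded, weakly continuous
function $\psi$ with values in $\HH$ such that
\begin{equation}\label{weak}
\langle\phi|\psi\rangle\Big|_s^t=\int_s^t\langle\dot\phi+iH\phi\,|\,\psi\rangle\,d\tau
\end{equation}
for all $s<t$ and all test functions on $[s,t]$. Classical solutions and their
uniform limits satisfy this definition. An \emph{evolution operator} is a family
of bounded operators $W(t)$ such that $W(t)f$ is a solution with initial value
$f$, for every $f\in\HH$. We abbreviate $W=W(T)$.

We first turn the adiabaticity condition of \cite{KM} into a bound. Let $U$ be
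$C^2$, let $\epsilon_n(t)$ be a continuous simple eigenvalue, and choose the
gauge $\langle n|\dot n\rangle=0$. Define
\begin{equation}
|\eta\rangle=\sum_{m\neq n}\frac{\Delta_{m,n}}{(\epsilon_n-\epsilon_m)^2}|m\rangle,
\qquad c_n(t)=e^{i\int_0^t\epsilon_n}\langle n|\psi(t)\rangle .
\end{equation}
Then every solution satisfies (see Appendix~\ref{A})
\begin{equation}\label{adiab}
|c_n(t)-c_n(0)|\le\sup\|\psi\|\left(\|\eta(0)\|+\|\eta(t)\|
+\int_0^t\|\dot\eta\|\,d\tau\right).
\end{equation}
For a fixed path traversed in time $T$ the bracket is $O(1/T)$. The argument is
the usual integration by parts \cite{kato,ASY}, arranged so that neither
uniqueness nor unitarity is needed. Both can indeed fail, and the following
result measures the failure.

\begin{theorem}\label{T1}
For every path there is an evolution operator with $\|W(t)\|\le1$. For every
evolution operator, $W^\dagger W-1$ and $WW^\dagger-1$ are compact, and any two
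evolution operators differ by a compact operator. The index
$\ind W=\dim\ker W-\dim\ker W^\dagger$ is
\begin{equation}\label{index}
\ind W=\frac1{2\pi}\left(\int_0^T\tr A\,dt
-\sum_j\theta_j(T)+\sum_j\theta_j(0)\right).
\end{equation}
In particular, $\ind W=w$ for every cycle and every period $T$.
\end{theorem}

The proof is given in Appendices~\ref{B} and~\ref{C}. No gap or transversality
condition is imposed, and the path may meet the Dirichlet condition on an
arbitrary closed set of times.

A cycle with $w\neq0$ therefore has no unitary evolution, although every
$H_{U(t)}$ is self-adjoint. Moreover, since $W$ is unitary up to a compact
operator, $W-z$ is Fredholm for all $|z|<1$, with the same index $w$. When $w>0$,
every point of the open unit disc is thus a Floquet multiplier: there is a
nonzero solution with $\psi(T)=z\psi(0)$.

For monotone cycles the description becomes exact. We call a cycle
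\emph{absorbing} if $A(t)\ge0$ at all times, and \emph{emitting} if $A(t)\le0$.

\begin{theorem}\label{T2}
For an absorbing cycle, the solution with given initial value is unique, and
\begin{equation}\label{coiso}
WW^\dagger=1,\qquad W^\dagger W=1-K,
\end{equation}
where $K$ is an orthogonal projection of rank $w$. For an emitting cycle, there
is an evolution operator for which $W$ is an isometry whose range has
codimension $|w|$, and the solutions with $\psi(0)=0$ form a space of dimension
exactly $|w|$.
\end{theorem}

In an absorbing cycle the states in $\Ran K$ disappear with certainty, and the
states orthogonal to them keep their norm. If independent fermions fill the
lowest $n_F$ levels, the mean number lost is
$\sum_{n\le n_F}\langle n|K|n\rangle$. This increases to exactly $w$ as
$n_F\to\infty$, at every driving speed. Pumps quantized at finite speed are
known for unitary lattice dynamics \cite{KBRD}. Here the integer is the defect
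of unitarity itself.

\section{Berry Curvature Considerations: Sum Rule and Absorbed States}

Let $U$ depend smoothly on two parameters $R_1,R_2$, and write
$A_\mu=-iU^{-1}\partial_\mu U$. For a simple level, Eqs.~\eqref{KM}
and~\eqref{delta} and Parseval's identity reduce the curvature formula of
\cite{KM} to an expression in $N\times N$ matrices:
\begin{equation}\label{curv}
\Omega^n=-2\,\mathrm{Im}\,\langle A_1a_n,\,G_nA_2a_n\rangle,\qquad
G_n=\sum_{m\neq n}\frac{a_ma_m^\dagger}{(\epsilon_n-\epsilon_m)^2}.
\end{equation}
The series converges absolutely, because $a$ composed with the reduced resolvent
is a bounded operator of finite rank.

The further sum over $n$ need not converge, so the rule $\sum_n\Omega^n=0$
stated in \cite{KM} does not hold in general. Take two intervals of length $L$
with $V=0$ and Neumann conditions at $x=L$. At $x=0$ take $U=1-2\Pi(\vec R)$,
where $\Pi$ is a rank-one projection in $\mathbb C^2$ with curvature
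$\Omega_\Pi=i\tr(\Pi\,d\Pi\wedge d\Pi)$. The eigenfunctions are
$\cos[n\pi(L-x)/2L]$, $n\ge0$, times a vector in $\ker\Pi$ for even $n$ and in
$\Ran\Pi$ for odd $n$. All levels are simple, and
\begin{equation}
\Omega^n=(-1)^{n+1}\Omega_\Pi,\qquad
\lim_{r\uparrow1}\sum_n r^n\Omega^n=-\tfrac12\Omega_\Pi .
\end{equation}

The absorbed states, on the other hand, obey an exact rule. Let $\Sigma$ be a
closed, connected, oriented surface. A smooth family of finite-rank projections
$K$ over $\Sigma$ has Berry curvature $i\tr(K\,dK\wedge dK)$, whose flux divided
by $2\pi$ is the Chern number $c(K)$. For a norm-continuous family, $c(K)$ is
the Chern number of any smooth family at distance less than one.

\begin{theorem}\label{T3}
Let $U(t,\vec R)$ be smooth on $[0,T]\times\Sigma$. Suppose that each
$U(\cdot,\vec R)$ is an absorbing cycle, and that all these cycles start from
the same boundary condition $U_*$. Then the projection $K(\vec R)$ of
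Eq.~\eqref{coiso} is norm continuous in $\vec R$, and
\begin{equation}\label{chern}
c(K)=\nu(U):=-\frac1{24\pi^2}\int_{[0,T]\times\Sigma}\tr\,(U^{-1}dU)^3 ,
\end{equation}
where $[0,T]\times\Sigma$ has the product orientation.
\end{theorem}

The proof is given in Appendix~\ref{D}. The right-hand side involves only the
matrices $A$ that enter $\Delta$. It does not depend on $V$, on the lengths or
on the speed, and levels may cross during the cycle.

In \cite{KM}, curvature arises without parameter dependence in the expression
$H$. In Theorem~\ref{T3} even the domain is independent of $\vec R$ at $t=0$, so
that every initial eigenspace has zero curvature. The initial states that will
be absorbed nevertheless carry a quantized Berry flux.

\section{Application to the Free Particle in a Box}\label{box}

Take $V=0$ on $(0,L)$ with
\begin{equation}
f'(0)=-\tan(\vartheta/2)f(0),\qquad f'(L)=0,\qquad \vartheta=2\pi t/T .
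\end{equation}
Here $U=\mathrm{diag}(e^{i\vartheta},1)$ is absorbing, with $w=1$. The levels
$\epsilon=k^2$ solve $k\tan kL=-\tan(\vartheta/2)$ and start at $k=n\pi/L$,
$n\ge0$. The level $n=0$ runs to $-\infty$ as $t\uparrow T/2$, and every other
level $n$ ends at the initial position of level $n-1$. By Eq.~\eqref{adiab} and
$\|W\|\le1$, the vector $W|n\rangle$ approaches $|n-1\rangle$ up to a phase as
$T\to\infty$, for each $n\ge1$.

Theorem~\ref{T2} shows that an exact shift survives at every finite $T$. There
is a unit vector $e_0$, unique up to a phase, with $We_0=0$. The vectors
$e_p=(W^\dagger)^pe_0$ are orthonormal and satisfy $We_p=e_{p-1}$. The state
$e_p$ keeps its norm for $p$ cycles and is absorbed completely in the next one.
The reversed cycle vacates one state, as in a quantum Hilbert hotel
\cite{hotel}.

To check Eq.~\eqref{chern} directly, take two such boxes and impose at $x=0$
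\begin{equation}\label{bott}
U=1+(e^{i\vartheta}-1)\Pi(\vec R),
\end{equation}
with $\Pi$ of rank one. The dynamics separates along $\Ran\Pi$ and $\ker\Pi$,
and it is unitary on the second part. Hence
$K=|e_0\rangle\langle e_0|\otimes\Pi$, whose curvature is exactly $\Omega_\Pi$.
Using $\Pi\,d\Pi=\Pi\,d\Pi\,(1-\Pi)$, we also find
\begin{equation}\label{bottcalc}
\tr\,(U^{-1}dU)^3=6(\cos\vartheta-1)\,d\vartheta\wedge\Omega_\Pi,
\qquad \nu(U)=\frac1{2\pi}\int_\Sigma\Omega_\Pi=c(K).
\end{equation}

\section{Application to Bloch Solids}

Consider one cell $(0,L)$ of a crystal, with a barrier of strength
$g=-2\tan(\vartheta/2)$ in the form of a $\delta$ function at each lattice site.
Let $\Pi_k$ project onto $(1,e^{ikL})/\sqrt2$. The Bloch conditions
$f(L)=e^{ikL}f(0)$ and $f'(0)-e^{-ikL}f'(L)=gf(0)$ correspond to
\begin{equation}
U=-1+(1+e^{i\vartheta})\Pi_k .
\end{equation}

If $\vartheta=0$ and $k$ varies, which is the situation studied in \cite{KM},
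then $A=\dot kL\,\mathrm{diag}(1,-1)$, and Eq.~\eqref{delta} becomes the current
through the cell boundary:
\begin{equation}
\Delta_{m,n}=-i\dot kL\,\big(f_m^*f_n'-f_m'^{\,*}f_n\big)(0).
\end{equation}
Here $\tr A=0$, so a sweep of the Brillouin zone has index zero. If instead $k$
is fixed and $\vartheta$ increases by $2\pi$, then $A=\dot\vartheta\,\Pi_k$ and
$w=1$. Exactly one state is absorbed for each $k$, whatever the periodic
potential and the speed.

For a two-dimensional periodic network, the Bloch decomposition leaves finitely
many intervals with boundary conditions that depend on $\vec k$. The condition
$U_*=-1$, in which all wires are disconnected, does not depend on $\vec k$ and
has flat bands with no curvature. Let $\Pi(\vec k)$ be any smooth family of
projections in $\mathbb C^N$ over the Brillouin torus, for instance a band
projection of a Chern insulator, and run the cycle
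$U=-[1+(e^{2\pi it/T}-1)\Pi(\vec k)]$. The computation of $\nu$ in
Eq.~\eqref{bottcalc} is valid for any rank. Theorem~\ref{T3} then shows that the
absorbed states have Chern number $c(\Pi)$, even when the potential and unequal
wire lengths prevent any separation of variables.

\section{Conclusions}

We have followed the boundary term $\Delta$ from instantaneous matrix elements
to the exact dynamics. For every piecewise $C^2$ path of boundary conditions,
the evolution is determined and unitary up to a compact operator, and its index
is given by Eq.~\eqref{index}. For absorbing cycles, both the number of absorbed
states and their Berry flux are winding numbers of $U$. Neither statement needs
an adiabaticity condition.

The results concern finitely many intervals and a fixed bounded potential.
Theorem~\ref{T3} requires monotone cycles with a common starting point, and we
have proved continuity of $K(\vec R)$ but not differentiability. In a real
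device the ideal boundary condition would stop being accurate at some large
binding energy, and we expect absorption to correspond to capture by a tightly
bound state. Making this approximation precise, and treating boundaries of
higher dimension, are left open.

\section{Appendices}
\appendix

\section{Derivation of Equation (\ref{adiab}) and Existence of Solutions}\label{A}

Fix linear maps $J_a,J_b:\mathbb C^N\to\DD$ with $aJ_a=bJ_b=1$ and
$aJ_b=bJ_a=0$. For $z$ outside the spectrum of $H_U$, the map
$f\mapsto((H-z)f,\,bf-Uaf)$ is an isomorphism from $\DD$ onto
$\HH\oplus\mathbb C^N$. The resolvent is therefore a smooth function of $(U,z)$
with values in the bounded operators from $\HH$ to $\DD$. By contour
integration, a simple eigenvalue, its eigenvector and its reduced resolvent are
as smooth as $U$. This justifies Eqs.~\eqref{delta} and~\eqref{curv}.

By Eq.~\eqref{KM}, $\eta$ is the reduced resolvent applied to $\dot n$. It is
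thus $C^1$ with values in $\DD$, obeys Eq.~\eqref{bc}, and satisfies
$(H-\epsilon_n)\eta=-\dot n$. The test function
$\phi=e^{-i\int_0^t\epsilon_n}(n-i\eta)$ then has
\begin{equation}
\dot\phi+iH\phi=-ie^{-i\int_0^t\epsilon_n}\,\dot\eta .
\end{equation}
Substitution in Eq.~\eqref{weak} gives Eq.~\eqref{adiab}.

\textbf{Existence.} The bounded self-adjoint operators
$H^\mu(t)=H_{U(t)}(1+H_{U(t)}^2/\mu^2)^{-1}$ are norm continuous in $t$, so they
generate unitary propagators $W^\mu(t,s)$. For a test function $\phi$ we have
$\|H^\mu\phi\|\le\|H\phi\|$ and $H^\mu\phi\to H\phi$ as $\mu\to\infty$. Smooth
functions $f,g$ supported away from the end points are constant test functions
for every path, and they are dense in $\HH$. For them,
$\langle f|W^\mu(t,s)g\rangle$ is Lipschitz in $(t,s)$ uniformly in $\mu$. By
the Arzel\`a--Ascoli theorem, a subsequence of $W^\mu(t,s)$ converges weakly for
all $s,t$. The limits satisfy
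\begin{equation}\label{WW}
\|\WW(t,s)\|\le1,\qquad \WW(s,s)=1,\qquad \WW(t,s)^\dagger=\WW(s,t),
\end{equation}
and dominated convergence shows that $t\mapsto\WW(t,s)f$ is a solution on all of
$[0,T]$. We do not assume a composition law for $\WW$.

\textbf{Limits of solutions.} We write $U^{(j)}\to U$ if these paths all have
the same initial value and the same final value, $\dot U^{(j)}\to\dot U$ in
$L^1$, and the total variations of $\dot U^{(j)}$ are bounded. Let $\psi_j$ be
uniformly bounded solutions for $U^{(j)}$. The same equicontinuity argument
gives a subsequence that converges weakly at every time. Its limit is a solution
for $U$. Indeed, if $\phi$ is a test function for $U$, then
$\phi_j=\phi+J_b(U^{(j)}-U)a\phi$ is one for $U^{(j)}$, with $\phi_j\to\phi$
uniformly in $\DD$ and $\dot\phi_j\to\dot\phi$ in $L^1$.

\section{Derivation of the Probability Balance}\label{B}

Let $\psi$ be a solution on $[s,t]$ and $M=\sup\|\psi\|$. Extend $U$ to
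$\mathbb R$ by its values at $s$ and $t$, and extend $\psi$ by the corresponding
unitary groups. This gives a solution on $\mathbb R$ with the same $M$. Let
$\mathcal L=\|\dot U\|_{L^1}$, and let $\mathcal V$ be the total variation of
$\dot U$ on $\mathbb R$, jumps included.

Fix an even function $\varphi\in C_c^\infty(-2,2)$ with $0\le\varphi\le1$ and
$\varphi=1$ near $[-1,1]$. For $1\le\Lambda\le\lambda\le\infty$ define
\begin{equation}
\chi_{\Lambda,\lambda}(E)=\begin{cases}\varphi(E/\Lambda),&E\le0,\\
\varphi(E/\lambda),&E\ge0,\end{cases}\qquad h_\Lambda=\chi_{\Lambda,\infty}.
\end{equation}
Thus $h_\Lambda$ vanishes below $-2\Lambda$ and equals one above $-\Lambda$. We
shall prove that
\begin{equation}\label{balance}
\begin{gathered}
\langle\psi|h_\Lambda(H_U)\psi\rangle\Big|_s^t=B_0+B',\\
|B_0|\le C\Lambda^{1/2}\mathcal LM^2,\qquad
|B'|\le C\Lambda^{-1/2}\mathcal VM^2,
\end{gathered}
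\end{equation}
with $B_0$ given by Eq.~\eqref{Bl}. Constants denoted by $C$ depend only on the
lengths, on $\|V\|_\infty$ and on the fixed cutoff functions.

We localize in frequency with respect to time, using a dyadic decomposition of
the kind familiar from paraproducts \cite{bony}. Put $D=i\partial_\tau$, so that
$e^{-iE\tau}$ has frequency $E$. For $g\in C_c^\infty(\mathbb R)$, the operator
$g(D)$ is convolution with
$\check g(\sigma)=(2\pi)^{-1}\int g(E)e^{-iE\sigma}dE$. We write
$S_\mu=\varphi(D/\mu)$.

\textbf{Step 1: Boundary data.} Let $\mathcal T$ be the space of functions
$\rho$ with $\rho,\dot\rho\in L^1(\mathbb R)$, and put
$\psi[\rho]=\int\rho\psi\,d\tau$. Test Eq.~\eqref{weak} with $\bar\rho f$, where
$\rho$ has compact support and $f$ is supported away from the end points. By
density in $\mathcal T$, we obtain
\begin{equation}\label{smear}
\psi[\rho]\in\DD,\qquad H\psi[\rho]=-i\psi[\dot\rho]\qquad(\rho\in\mathcal T).
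\end{equation}
Define distributions in time by $\alpha[\rho]=a\psi[\rho]$ and
$\beta[\rho]=b\psi[\rho]$. The Sobolev interpolation inequality
$|af|+|bf|\le C(\mu^{3/4}\|f\|+\mu^{-1/4}\|Hf\|)$, valid for $\mu\ge1$, gives
\begin{equation}\label{trace}
|\alpha[\rho]|+|\beta[\rho]|\le
CM\big(\mu^{3/4}\|\rho\|_{L^1}+\mu^{-1/4}\|\dot\rho\|_{L^1}\big).
\end{equation}
For $\lambda/\Lambda$ a power of two it follows that
\begin{equation}\label{sup}
\|S_\mu\alpha\|_\infty\le CM\mu^{3/4},\qquad
\|\chi_{\Lambda,\lambda}(D)\alpha\|_\infty\le CM\lambda^{3/4},
\end{equation}
and likewise for $\beta$. For the second bound, write $\chi_{\Lambda,\lambda}$
as $\varphi(E/\Lambda)$ plus dyadic dilates of the smooth function
$1_{E>0}(\varphi(E)-\varphi(2E))$, and sum the geometric series.

Let $p,r$ be vectors with components in $\mathcal T$, and let $\phi=J_ap+J_br$.
Eqs.~\eqref{green} and~\eqref{smear} give
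\begin{equation}\label{lift}
\int\langle\dot\phi+iH\phi|\psi\rangle\,d\tau
=\int\langle p,\alpha\rangle\,d\tau-\int\langle r,\beta\rangle\,d\tau ,
\end{equation}
where the right-hand side is a distributional pairing. If $p$ is Lipschitz with
compact support and $r=Up$, then $\phi$ is a test function and the left-hand
side vanishes. Hence $\beta=U\alpha$.

\textbf{Step 2: An exact identity.} Let $\chi\in C_c^\infty$ be real, and let
$Z$ be a matrix function with $\dot Z\in L^1$. The commutator
$[\chi(D),Z]\alpha$ at time $\tau$ is $\alpha$ paired with
$\check\chi(\tau-\cdot)(Z(\cdot)-Z(\tau))$. Its derivative is the same
expression with $\check\chi'$ in place of $\check\chi$, minus
$\dot Z\chi(D)\alpha$. From Eq.~\eqref{trace} and
\begin{equation}\label{shift}
\int\|Z(\tau-\sigma)-Z(\tau)\|\,d\tau\le|\sigma|\,\|\dot Z\|_{L^1},
\end{equation}
its norm in $\mathcal T$ is at most $C_\chi M\|\dot Z\|_{L^1}$. Therefore
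\begin{equation}
\Phi(\chi,Z)=\int\big\langle[\chi(D),Z]\alpha,\beta\big\rangle\,d\tau
\end{equation}
is well defined and is continuous with respect to $\|\dot Z\|_{L^1}$.

The function $u=\chi(D)\psi$ is smooth with values in $\DD$, and
$\dot u+iHu=0$ by Eq.~\eqref{smear}. It violates the boundary condition by
$r=bu-Uau=[\chi(D),U]\alpha$, so $\phi=u-J_br$ is a test function. As
$\tau\to\pm\infty$ we have $r\to0$. Since the Hamiltonian is frozen outside
$[s,t]$, the product $\langle u|\psi\rangle$ tends to the expectation of
$\chi(H_U)$ at time $t$ or $s$, respectively. Eqs.~\eqref{weak}
and~\eqref{lift} now yield
\begin{equation}\label{flux}
\langle\psi|\chi(H_U)\psi\rangle\Big|_s^t=\Phi(\chi,U).
\end{equation}

\textbf{Step 3: Positive frequencies.} At large positive frequency the boundary
data are smaller than Eq.~\eqref{sup} indicates. This is a form of local
smoothing \cite{KPV}. Let $\kappa\in C_c^\infty(1/4,6)$,
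$u=\kappa(D/\lambda)\psi$ and $\xi(\tau)=(1+i\tau)^{-1}$. We claim that
\begin{equation}\label{smooth}
\|\xi\,au\|_{L^2}^2+\|\xi\,bu\|_{L^2}^2=o(\lambda)\qquad(\lambda\to\infty).
\end{equation}
For $f\in\DD$ and $E\ge1$, put $g=-f''-Ef$. The functions
$y_\pm=f'\pm i\sqrt Ef$ obey $y_\pm'=\pm i\sqrt E\,y_\pm-g$, so $|y_\pm|$ varies
by at most $\|g\|_{L^1}$ on each interval. Also
$\|f'\|\le C(\sqrt E\|f\|+\|g\|)$ by interpolation. Together these give
\begin{equation}\label{ode}
|af|^2+|bf|^2\le C\big(E\|f\|^2+\|(H-E)f\|^2\big).
\end{equation}
Since $\xi=\int_0^\infty e^{-E}e^{-iE\tau}dE$, the function $v=\xi u$ contains
only frequencies $E\ge\lambda/4$. With norms taken in $L^2(\mathbb R;\HH)$, we
have $\|(H-D)v\|=\|\dot\xi u\|\le CM$ and $\|Dv\|\le C\lambda M$. Apply
Eq.~\eqref{ode} to the Fourier transform of $v$. By Plancherel's theorem, the
left-hand side of Eq.~\eqref{smooth} is at most $C(\lambda M\|v\|+M^2)$.
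Finally, $\kappa(0)=0$, so $u(\tau)\to0$ at every Lebesgue point of $\psi$.
Dominated convergence gives $\|v\|\to0$, which proves the claim.

\textbf{Step 4: Dyadic decomposition.} Let $\mu_l=2^l\Lambda$, and define
$U_0=S_\Lambda U$ and $U_l=(S_{\mu_l}-S_{\mu_{l-1}})U$ for $l\ge1$. The
frequencies of $U_l$ lie in $(-2\mu_l,2\mu_l)$. Since $\varphi(E)-\varphi(2E)$
is $E^2$ times a function in $C_c^\infty$,
\begin{equation}\label{Ul}
\|U_l\|_{L^1}\le C\mathcal V\mu_l^{-2}\quad(l\ge1),\qquad
\|\dot U_0\|_{L^1}\le C\mathcal L .
\end{equation}
Take $\chi=\chi_{\Lambda,\lambda}$, with $\lambda/\Lambda$ a large power of two.
Because $S_\mu\dot U\to\dot U$ in $L^1$, Step 2 gives
$\Phi(\chi,U)=\sum_l\Phi(\chi,U_l)$.

Suppose first that $\mu_l\ge\lambda/16$. Then $\chi$ is supported in
$|E|<32\mu_l$. With $S=S_{64\mu_l}$, the frequency supports give
\begin{equation}
\Phi(\chi,U_l)=\int\langle U_lS\alpha,\chi(D)\beta\rangle\,d\tau
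-\int\langle U_l\chi(D)\alpha,S\beta\rangle\,d\tau .
\end{equation}
By Eqs.~\eqref{sup} and~\eqref{Ul} this is at most $C\mathcal VM^2\mu_l^{-1/2}$
in modulus. The sum of all these terms is $O(\lambda^{-1/2})$.

Suppose next that $\mu_l\le\lambda/32$. Let $P_\lambda=\kappa(D/\lambda)$, where
$\kappa$ is real, supported in $(1/2,4)$ and equal to one on $[3/4,3]$. The
frequencies of $(1-S_{4\mu_l}-P_\lambda)\alpha$ lie in the three intervals
\[
(-\infty,-4\mu_l],\qquad[4\mu_l,3\lambda/4],\qquad[3\lambda,\infty).
\]
The function $\chi$ is constant on the $2\mu_l$-neighbourhood of each of them,
so $[\chi(D),U_l]$ annihilates this part of $\alpha$. The part
$S_{4\mu_l}\alpha$ involves only frequencies $|E|<10\mu_l$, before and after
multiplication by $U_l$. It therefore contributes
\begin{equation}\label{Bl}
B_l=\int\big\langle[\chi_{\Lambda,16\mu_l}(D),U_l]\,S_{4\mu_l}\alpha,\;
S_{16\mu_l}\beta\big\rangle\,d\tau ,
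\end{equation}
which does not depend on $\lambda$. For $l\ge1$, expanding the commutator as
above gives $|B_l|\le C\mathcal VM^2\mu_l^{-1/2}$. For $l=0$ we use
Eqs.~\eqref{sup} and~\eqref{shift} together with
$\int|\sigma\check\chi_{\Lambda,16\Lambda}(\sigma)|\,d\sigma=C/\Lambda$, and
obtain $|B_0|\le C\Lambda^{1/2}\mathcal LM^2$.

It remains to treat $P_\lambda\alpha$. Put $U^<=S_{\lambda/32}U$, and let
$P'_\lambda=\kappa_1(D/\lambda)$, where $\kappa_1$ is real, supported in
$(1/4,6)$ and equal to one on $[1/3,5]$. Only positive frequencies occur, so the
sum over $\mu_l\le\lambda/32$ is
\begin{equation}\label{top}
\int\big\langle[S_\lambda,U^<]P_\lambda\alpha,\;P'_\lambda\beta\big\rangle\,d\tau .
\end{equation}
Since $\dot U$ is bounded and has compact support,
$\|\dot U^<(\tau)\|\le C_U|\xi(\tau)|^2$ uniformly in $\lambda$. The inequality
$1+(\tau+\sigma)^2\le2(1+\tau^2)(1+\sigma^2)$ then gives
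\[
\|U^<(\tau-\sigma)-U^<(\tau)\|\le
C_U|\sigma|(1+\sigma^2)\,|\xi(\tau)|\,|\xi(\tau-\sigma)| .
\]
By the Cauchy--Schwarz inequality, the modulus of Eq.~\eqref{top} is at most
\[
C_U\lambda^{-1}\|\xi P_\lambda\alpha\|_{L^2}\,\|\xi P'_\lambda\beta\|_{L^2},
\]
which tends to zero by Eq.~\eqref{smooth}. Letting $\lambda\to\infty$ in
Eq.~\eqref{flux} proves Eq.~\eqref{balance}, with $B'=\sum_{l\ge1}B_l$.

\textbf{Step 5: Weak continuity of the probability loss.} Let $U^{(j)}\to U$ on
$[s,t]$ in the sense of Appendix~\ref{A}. Let $\psi_j$ be uniformly bounded
solutions that converge weakly at every time to $\psi$. Then
\begin{equation}\label{loss}
\|\psi_j(t)\|^2-\|\psi_j(s)\|^2\longrightarrow\|\psi(t)\|^2-\|\psi(s)\|^2 .
\end{equation}
To see this, take $\Lambda$ so large that $h_\Lambda(H_U)=1$ at times $s$ and
$t$. The extended solutions also converge weakly at every time. By
Eq.~\eqref{smear}, $\psi_j[\rho]$ converges weakly in $\DD$. Hence
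$S_\mu\alpha_j$ and $S_\mu\beta_j$ converge pointwise and boundedly. Replacing
$U^{(j)}$ by $U$ in $B_0$ costs at most
$C\Lambda^{1/2}\|\dot U^{(j)}-\dot U\|_{L^1}\sup\|\psi_j\|^2$, so $B_0$
converges by dominated convergence. The terms $B'$ are $O(\Lambda^{-1/2})$
uniformly in $j$, and $\Lambda$ can be taken arbitrarily large.

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{C}

\textbf{Compactness.} Existence was shown in Appendix~\ref{A}. Let $Y(t)$ be
bounded operators such that each $Y(\cdot)f$ is a solution, and suppose that
$Y(s)=0$ at some time $s$. The norms $\|Y(t)\|$ are bounded by the uniform
boundedness principle. If $f_j\to0$ weakly, Eq.~\eqref{loss} applied to
$\psi_j=Y(\cdot)f_j$ gives $\|Y(t)f_j\|\to0$. Thus every $Y(t)$ is compact. We
apply this to
\[
Y(t)=W(t)-\WW(t,0)\qquad\text{and}\qquad Y(t)=\WW(t,s)\WW(s,r)-\WW(t,r).
\]
The first choice shows that all evolution operators agree up to compact
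operators. The second, with $t=r$ and Eq.~\eqref{WW}, shows that they are
unitary up to compact operators. It also gives
\begin{equation}\label{add}
\ind\WW(t,0)=\ind\WW(t,t_0)+\ind\WW(t_0,0).
\end{equation}

\textbf{Counting the deep levels.} Fix $t_0$. For $t$ near $t_0$, let $d(t)$ be
the number of phases $\theta_j(t)$ that lie slightly below $\pi$. These come
from eigenvalues equal to $-1$ at $t_0$, and $d(t_0)=0$. Let
$X\subset\mathbb C^N$ be the span of their eigenvectors.

For all other $j$, the coefficients $\tan(\theta_j/2)$ in Eq.~\eqref{form} are
bounded above by a constant $c_0$, uniformly near $t_0$. There is a $\Lambda_0$
such that
$c_0|\underline f|^2\le\|f'\|^2+(\Lambda_0-\|V\|_\infty)\|f\|^2$. Hence
$q_U(f)\ge-\Lambda_0\|f\|^2$ on the subspace $\underline f\perp X$, which has
codimension $d(t)$.

Choose $\Lambda>\max(\Lambda_0,1)$ so large that
$C\Lambda^{-1/2}\mathcal V\le1/4$ in Eq.~\eqref{balance}, on every subinterval.
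Let $v\mapsto f_v$ be a fixed linear map into $\DD$ with $\underline{f_v}=v$.
The coefficients $\tan(\theta_j/2)$ belonging to $X$ tend to $+\infty$ as
$t\to t_0$. So for $t$ close enough to $t_0$ we have
$q_U(f_v)<-2\Lambda\|f_v\|^2$ for all nonzero $v\in X$. By the min-max
principle, exactly $d(t)$ eigenvalues lie below $-2\Lambda$, and all others lie
above $-\Lambda$. Thus $Q(t)=h_\Lambda(H_{U(t)})$ is a projection of corank
$d(t)$, with $Q(t_0)=1$.

\textbf{The index.} Shrink the neighbourhood of $t_0$ until
$C\Lambda^{1/2}\mathcal L\le1/4$. Eq.~\eqref{balance} then gives, for every
solution,
\begin{equation}\label{local}
\Big|\,\|Q(t)\psi(t)\|^2-\|\psi(t_0)\|^2\Big|\le\tfrac12\sup\|\psi\|^2 ,
\end{equation}
where the supremum is over times between $t_0$ and $t$. Apply this to
$\WW(\cdot,t_0)f$, and to $\WW(\cdot,t)g$ with $g\in\Ran Q(t)$:
\[
\|Q(t)\WW(t,t_0)f\|^2\ge\tfrac12\|f\|^2,\qquad
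\|\WW(t,t_0)^\dagger g\|^2\ge\tfrac12\|g\|^2 .
\]
Therefore $Q(t)\WW(t,t_0)$ maps $\HH$ bijectively onto $\Ran Q(t)$. It differs
from $\WW(t,t_0)$ by an operator of finite rank, so $\ind\WW(t,t_0)=-d(t)$.

Let $I(t)$ be the right-hand side of Eq.~\eqref{index} with $T$ replaced by $t$.
The integral of $\tr A$ is the continuous change of $\arg\det U$. Our convention
$\theta_j\in[-\pi,\pi)$ adds $2\pi$ to each of the $d(t)$ phases that have moved
below $-\pi$. Hence $I(t)-I(t_0)=-d(t)$ as well. By Eq.~\eqref{add}, the
function $\ind\WW(t,0)-I(t)$ is locally constant. It vanishes at $t=0$, which
proves Theorem~\ref{T1}.

\textbf{Monotone cycles.} Suppose $A\ge0$. Multiply $U$ by a constant phase so
that the result $\tilde U$ has no eigenvalue $-1$ near $t_0$. The Hermitian
matrix $i(1-\tilde U)(1+\tilde U)^{-1}$ has derivative
$2(1+\tilde U^\dagger)^{-1}A(1+\tilde U)^{-1}\ge0$. The eigenvalues of $U$
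therefore move counterclockwise, so that $d(t)=0$ and $Q(t)=1$ for $t$ slightly
larger than $t_0$.

If $\psi(t_0)=0$, Eq.~\eqref{local} gives
$\sup\|\psi\|^2\le\frac12\sup\|\psi\|^2$ on a short interval to the right of
$t_0$, so $\psi$ vanishes there. The set of zeros of $\psi$ is closed by weak
continuity. Hence $\psi$ vanishes at all later times, which is forward
uniqueness.

The solutions $\WW(\cdot,0)\WW(0,T)g$ and $\WW(\cdot,T)g$ agree at time $0$, so
they agree at time $T$. This says that $WW^\dagger=1$. Consequently
$K=1-W^\dagger W$ is the projection onto $\ker W$, and its rank is $\ind W=w$.

If $A\le0$, the same argument gives uniqueness backward in time and
$\WW(T,0)^\dagger\WW(T,0)=1$. Every solution is then of the form
$\WW(\cdot,T)g$. It vanishes at time $0$ exactly when
$g\in\ker\WW(T,0)^\dagger$, a space of dimension $-w$. This proves
Theorem~\ref{T2}.

\section{Proof of Equation (\ref{chern}): The Flux of the Absorbed States}\label{D}

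We follow the strategy used for Toeplitz families \cite{atiyah}, proving
homotopy invariance and then reducing to one example. All cycles below begin and
end at a boundary condition that does not depend on $\vec R$.

\textbf{Continuity.} Let $U^{(j)}\to U$ be absorbing cycles with the same $w$,
and let $f_j\in\ker W_j$ be unit vectors. By Appendix~\ref{A}, a subsequence of
the solutions $W_j(\cdot)f_j$ converges weakly at every time to a solution
$\psi$ for $U$, with $\psi(T)=0$. Eq.~\eqref{loss} gives $\|\psi(0)\|=1$. This
subsequence of $f_j$ therefore converges in norm to $\psi(0)$, which lies in
$\ker W$ by uniqueness.

It follows that $\|(1-K)K_j\|\to0$. Since $K_j$ and $K$ have the same finite
rank, $\|K_j-K\|\to0$. Thus $K(\vec R)$ is continuous. Its Chern number, which
we now denote by $c[U]$, is invariant under deformations through absorbing
families that are smooth apart from finitely many fixed break times. The number
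$\nu$ is also invariant, because $\tr(U^{-1}dU)^3$ is closed and the ends are
fixed.

\textbf{Adding a parameter-independent cycle.} Let $\gamma(t)=e^{2\pi itP/T}$,
where $P\ge0$ is a constant matrix with integer eigenvalues. We claim that
\begin{equation}\label{gamma}
c[U\gamma]=c[U],\qquad \nu(U\gamma)=\nu(U).
\end{equation}
Consider $U(\sigma_1(t),\vec R)\,\gamma(\sigma_2(t))$, and deform
$(\sigma_1,\sigma_2)$ linearly from $(t,t)$ to
$(\max(0,2t-T),\min(2t,T))$. Both functions remain nondecreasing, so the cycles
remain absorbing.

At the end of the deformation, the first half of the period is a cycle
independent of $\vec R$, with evolution $W_1$. The second half is $U$ at double
speed, with evolution $W_2(\vec R)$. By uniqueness $W=W_2W_1$, and since
$W_1W_1^\dagger=1$,
\begin{equation}
\ker W=\ker W_1\oplus W_1^\dagger\ker W_2(\vec R).
\end{equation}
The first summand is constant and $W_1^\dagger$ is a fixed isometry. So
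$c[U\gamma]$ is the Chern number of $\ker W_2$, which does not depend on $P$.
Taking $P=0$ proves the first equality in Eq.~\eqref{gamma}. The second holds
because the first half of the period contributes nothing to $\nu$.

\textbf{Dependence on $\nu$ alone.} A family of cycles is a map from $\Sigma$ to
the based loop space of $U(N)$, where $N\ge2$. The components of this space are
labelled by $w$. Each is simply connected, because $\pi_2(U(N))=0$, and has
second homotopy group $\pi_3(U(N))=\mathbb Z$. Homotopy classes of maps from
$\Sigma$ to a simply connected space are classified by its second homotopy
group, and the element of $\pi_3(U(N))$ is measured by the integer $\nu$
\cite{BS}. Hence two families with the same base point, the same $w$ and the
same $\nu$ are homotopic, and the homotopy can be taken smooth.

Now take two smooth absorbing families with the same base point and the same
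$\nu$. By Eq.~\eqref{gamma}, with $P$ a multiple of a rank-one projection, we
may assume that they have the same $w$. Join them by a smooth homotopy, and
multiply the whole homotopy by $e^{2\pi ipt/T}$. This adds $2\pi p/T$ to $A$, so
for a large integer $p$ every cycle in the homotopy is absorbing. Using
Eq.~\eqref{gamma} again, the two families have the same Chern number.

\textbf{Normalization.} Given $U$, add to the system two intervals of equal
length with $V=0$ and Neumann conditions at all four ends. They evolve unitarily
and independently, so $c[U]$ and $\nu(U)$ do not change.

On the enlarged system consider a second family. It keeps the condition $U_*$ on
the original intervals and runs the cycle of Eq.~\eqref{bott} on the new ones.
Choose $\Pi(\vec R)$ with Chern number $\nu(U)$, which is possible because there
are smooth maps $\Sigma\to S^2$ of every degree. By Eq.~\eqref{bottcalc}, this
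family has both its $\nu$ and its Chern number equal to $\nu(U)$. The two
families have the same base point and the same $\nu$. Hence $c[U]=\nu(U)$, which
proves Theorem~\ref{T3}.

\end{document}
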